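\documentclass[a4paper,11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\ma}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\Sb}{\ov{S}}
\newcommand{\Sh}{\widehat{S}}
\newcommand{\Pb}{\ov{P}}
\newcommand{\sgbar}{\ov{S}^{\,r,\,l}_g}
\newcommand{\sghat}{\widehat{S}^{\,r,\,l}_g}
\newcommand{\hb}{{\bar h}}
\newcommand{\gb}{{\bar\gamma}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
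\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}
\begin{center}
{\bf\large ROOTS OF LINE BUNDLES\\ INSIDE COMPACTIFIED PICARD SCHEMES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small\noindent{\bf Abstract:}
We find the points and the local equations of the closure of the $r$-th roots of a line bundle in a compactified Picard scheme, for every $r$ and every polarization, and compare this closure with the moduli space of limit roots. For higher spin curves we compute the exact codimension of the indeterminacy locus of the comparison map, and of its inverse, for all $g\geq 3$ and $r\geq 3$.}

{\small\tableofcontents}

\section{Introduction}
This paper is about the relation between two completions of the moduli space of roots of a line bundle.

Let $f\colon\ma C\to B$ be a family of nodal curves and $\ma N$ a line bundle on $\ma C$ of relative degree $rd$. The $r$-th roots of $\ma N$ on the smooth fibers can be completed to the space $\Sb$ of limit roots of L.\ Caporaso, C.\ Casagrande and M.\ Cornalba \cite{CCC}, which is finite over $B$. One can also take their closure $\Sh$ in a compactified Picard scheme. The two spaces are related by a birational map $\chi\colon\Sb\dasharrow\Sh$. We ask what $\Sh$ looks like, and where $\chi$ and $\chi^{-1}$ are regular.

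The basic case is that of higher spin curves, that is, of the $r$-th roots of $\omega^{\otimes l}$ over $\ov M_g$, with the Picard scheme compactified as in \cite{caporaso,pandha}. For $r=2$, C.\ Fontanari \cite{fontanari} showed that $\chi$ is a bijective morphism. For $r\geq 3$ there is the comparison theorem of \cite{CCC} (Theorem 5.4.2). It states that $\chi$ is regular in codimension $1$ and fails to be regular in codimension $2$, $3$ or $4$, according to $r$ and $l$. It also states that $\chi^{-1}$ fails to be regular in codimension $1$ if $r\geq5$ and $g\geq 7$, or if $r=3,4$ and $g\geq 10$. The same paper describes the points of $\Sh$ by means of twisters, computes the dimension of its fibers over curves with two smooth components, and asks what happens in other compactified Picard schemes.

Finite compactifications are by now well understood, through torsion-free sheaves \cite{jarvis}, twisted curves \cite{chiodo} and logarithmic geometry \cite{HO}. The work on $\Sh$ closest to ours is that of A.\ Abreu, M.\ Pacini and D.\ Taboada \cite{APT}, who use acyclic flows to describe the points and the strata of the closure of theta characteristics in the quasistable Jacobian. For $r=1$ the map $\chi$ is an Abel--Jacobi section. Its indeterminacy locus was found by J.\ Kass and N.\ Pagani \cite{KP} for nondegenerate polarizations. Toric modifications of the base which resolve such sections are constructed in \cite{holmes,AP}, and are combined with roots in \cite{CH}. These modifications dominate the closure, and do not give its own local rings, on which the regularity of $\chi^{-1}$ depends.

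\bigskip
In the first part of the paper we determine these local rings, for every $r$, $\ma N$ and polarization (Theorem \ref{structure}). Near each of its points $\Sh$ is a union of explicit binomial varieties, which we call sheets. This also gives the dimension of the fiber of $\Sh$ over any nodal curve. We then obtain necessary and sufficient conditions for $\chi$ to be regular at a point, and for $\chi^{-1}$ to be regular on a sheet (Theorems \ref{direct} and \ref{inverse}). Both are inequalities on the minimal cuts of the dual graph.

The last section contains the sharp form of the comparison theorem (Theorem \ref{comp}). For all $g\geq 3$ and $r\geq 3$, the indeterminacy locus of $\chi^{-1}$ has codimension $1$, except when
\[(g,r,l\bmod r)=(3,3,0),\ (3,4,0),\ (3,4,2),\ (3,5,0),\ (5,3,0).\]
In these five cases it has codimension exactly $2$. For $\chi$ we describe the whole indeterminacy locus, and show that the bounds $2$, $3$, $4$ of \cite{CCC} are its exact codimension. Finally, neither map can be made regular by changing the polarization or adding marked points (Corollary \ref{other}).

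Several tools are borrowed. Our twists adapt those of G.\ Farkas and R.\ Pandharipande \cite{FP} and the flows of \cite{APT}. Binomial equations attached to the cycles of a graph are used for double ramification loci in \cite{holmes,HS}, and our group of monomials is the analogue of one in \cite{HO}. The charts of \ref{charts} are a form of Mumford's construction (see \cite{alexeev} for Jacobians); we derive the version that we need from \cite{CKV}.

\subsection{Notation}
The ground field is $\C$, and germs are analytic. We write $\Ind(\chi)$ for the closed set where a rational map $\chi$ is not regular.

Let $C$ be a connected nodal curve of genus $g$, with normalization $C^\nu$ and dual graph $\Gamma=(V,E)$, and set $g^\nu=g-b_1(\Gamma)$. A half-edge $h$ corresponds to a point $p_h\in C^\nu$ and is attached to a vertex $v(h)$. The other half of its edge is $\hb$, and we regard $h$ as this edge oriented from $v(h)$ to $v(\hb)$. For $\Delta\subset E$, we write $h\in\Delta$ if the edge of $h$ is in $\Delta$, and $C_\Delta$ for the normalization of $C$ at $\Delta$.

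For $W\subset V$, let $\partial W$ be the set of half-edges with $v(h)\in W$ and $v(\hb)\notin W$, and let $k_W=\#\partial W$. If $W$ and its complement both span nonempty connected subgraphs, $\partial W$ is a \emph{bond}. Every $\partial W$ is a disjoint union of bonds. For a function $b$ on half-edges we set $b(W)=\sum_{h\in\partial W}b(h)$.

A function $\gamma$ on half-edges is \emph{odd} if $\gamma(\hb)=-\gamma(h)$. The group $H_1(\Gamma,G)$ consists of the odd $G$-valued functions whose sum at each vertex is zero. If $b$ and $\gamma$ are integer valued and $\gamma$ is odd, we define $b\cdot\gamma\in\Z^E$ by
\[(b\cdot\gamma)_e=b(h)\gamma(h),\quad\text{where $h$ is a half of $e$ with }\gamma(h)\geq0.\]
When $b(h)+b(\hb)\geq 0$ this equals $\max\{b(h)\gamma(h),b(\hb)\gamma(\hb)\}$, so it is subadditive in $\gamma$. Inequalities in $\Z^E$ are componentwise. The class of $\gamma$ modulo $r$ is $\gb$.

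\section{Twisted roots of line bundles}
\subsection{The two compactifications}
\label{setup}
Let $f\colon\ma C\to B$ be a projective family of nodal curves over a smooth quasi-projective variety. We assume that the smoothing parameters $t_e$ of the nodes of any fiber are part of a system of local coordinates on $B$. This holds for the \'etale charts of $\ov{\ma M}_{g,n}$. A star denotes restriction over the locus $B^*$ of smooth curves. Fix a line bundle $\ma N$ of relative degree $rd$; we write $N$ for its restriction to a fiber $C$, and for its pull-backs to partial normalizations.

Let $\Sb$ be the moduli space of limit $r$-th roots of $\ma N$ (\cite{CCC}, Theorem 2.4.1). It is reduced and finite over $B$, and $\Sb^*$ is dense in it. A limit root on $C$ has \emph{weights} $u(h)\in\{0,\dots,r-1\}$, such that $u(h)+u(\hb)=r$ on a set of edges $\Delta$ and $u=0$ elsewhere. The limit roots with weights $u$ correspond bijectively to the $r$-th roots of $N(-\sum u(h)p_h)$ on $C_\Delta$ (\cite{CCC}, 2.2 and 4.1). Their deformations are recalled in \ref{monomials}.

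A \emph{polarization} is a $\mathbb Q$-line bundle $\ma P$ on $\ma C$ of relative degree $d$. Let $F$ be a torsion-free sheaf of rank $1$ and degree $d$ on $C$. Let $F_W$ be its restriction, modulo torsion, to the subcurve given by $W\subset V$. Then $F$ is \emph{semistable} if
\[\deg F_W\geq\deg_W\ma P-k_W/2\quad\text{for all }W.\]
It is \emph{polystable} if, moreover, equality holds only when $F$ is not locally free at any node of $\partial W$. Both conditions can be tested on bonds. Up to tensoring with a line bundle this is slope semistability, so by \cite{simpson} there is a moduli space $\Pb$, projective over $B$, whose points are the polystable sheaves.

We denote by $\Sh$ the reduced closure of $\Sb^*$ in $\Pb$, and by $\chi\colon\Sb\dasharrow\Sh$ the resulting birational map.

\subsection{The main definition}
For an integer valued function $b$ on half-edges, let $\Gamma_b$ be the spanning subgraph of $\Gamma$ formed by the edges with $b(h)=b(\hb)=0$. Let $C_b$ be the normalization of $C$ at all the other nodes.

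\begin{defi}
Let $F$ be a torsion-free sheaf of rank $1$ on $C$, and $\Delta$ the set of nodes where it is not locally free. A \emph{twist} of $F$ is a function $b$ as above such that:
\begin{enumerate}[\bf (T1)]
\item $b(h)+b(\hb)$ equals $r$ if $h\in\Delta$, and $0$ otherwise;
\item every oriented closed path along which $b\leq0$ lies in $\Gamma_b$;
\item the pull-back of $F$ to $C_b$, modulo torsion, is an $r$-th root of $N(-\sum_h b(h)p_h)$.
\end{enumerate}
\end{defi}

The weights of a limit root are a twist of the corresponding sheaf. For any twist we have $r\deg F_W=\deg_WN-b(W)$. Hence $F$ is semistable if and only if
\begin{equation}
\label{BI}
b(W)\leq \frac{rk_W}{2}+\theta_W\quad\text{for all }W,\qquad\text{where }\theta_W=\deg_WN-r\deg_W\ma P.
\end{equation}

A pair $(\Delta,b)$ is a \emph{type} if it satisfies (T1), (T2) and the congruences
\[\sum_{v(h)=v}b(h)\equiv\deg_vN\pmod r\qquad(v\in V),\]
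and if \eqref{BI} holds, with equality only when $\partial W\subset\Delta$. A twist of a polystable sheaf gives a type.

\begin{remark}
There are finitely many types on $\Gamma$. Indeed, suppose $b(h)\geq r$, so that $b(\hb)\leq0$. Let $W$ be the set of vertices which can be reached from $v(h)$ along half-edges with $b\leq 0$. Then $b>0$ on $\partial W$, and $h\in\partial W$ by (T2). So \eqref{BI} bounds $b(h)$.
\end{remark}

\subsection{The structure theorem}
To a twist $b$ we attach the monoid
\[M_b=\{(b\cdot\gamma+ra,\ \gb)\ :\ \gamma\in H_1(\Gamma,\Z),\ a\in\mathbb N^E\}\ \subset\ \Z^E\times H_1(\Gamma,\Z/r).\]
The diagonalizable group $\Hom(M_b,\C^*)$ acts on $\Spec\C[M_b]$ with a dense orbit, hence with a unique closed orbit. The variety $\Spec\C[M_b]$ need not be irreducible or normal.

\begin{thm}
\label{structure}
Let $\lambda\in\Pb$ be the point given by a polystable sheaf $F$ on $C$.
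\begin{enumerate}[(i)]
\item $\lambda$ lies in $\Sh$ if and only if $F$ has a twist.
\item The germ of $\Sh$ at $\lambda$ is a union of germs $Y_b$, one for each twist $b$ of $F$, no two of which have a branch in common.
\item $Y_b$ is isomorphic to the product of a smooth germ of dimension $\dim B-\#E$ and the germ of $\Spec\C[M_b]$ at a point of its closed orbit.
\end{enumerate}
\end{thm}

We call $Y_b$ the \emph{sheet} of $b$. The proof takes up section \ref{proof}.

\begin{cor}
\label{fiber}
For each type $(\Delta,b)$, the sheaves on $C$ having $b$ as a twist form a nonempty finite union of torsors under a torus of dimension $b_1(\Gamma\smallsetminus\Delta)-b_1(\Gamma_b)$. The fiber of $\Sh$ over $C$ is the union of these sets, so its dimension is the largest of these numbers.
\end{cor}
\begin{proof}
These sheaves correspond to the line bundles on $C_\Delta$ whose pull-back to $C_b$ is an $r$-th root of $N(-\sum b(h)p_h)$. Such roots exist, by the congruences, and are finite in number. The kernel of the surjection $\Pic C_\Delta\to\Pic C_b$ is a torus of the stated dimension.
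\end{proof}

\section{Proof of the structure theorem}
\label{proof}
We use abelian integrals as coordinates on $\Pb$; in these coordinates the roots satisfy binomial equations. In this section $B$ is a small polydisc with central fiber $C$.

\subsection{Abelian integrals near a nodal curve}
\label{integrals}
Near the node $e$ the family is a \emph{neck} $\{\zeta_h\zeta_\hb=t_e,\ |\zeta_h|,|\zeta_\hb|\leq1\}$. Outside the necks it is topologically trivial. There we choose a section $o$, and a symplectic basis $\alpha_i,\beta_i$ of $H_1(C^\nu,\Z)$. The $\alpha_i$ and the vanishing cycles span a Lagrangian direct summand $A$ of $H_1(C_y,\Z)$, for $y\in B^*$. Set
\[H=\Hom(A,\Z)=H_1(\Gamma,\Z)\oplus\Z^{g^\nu},\qquad \T=\Hom(H,\C^*).\]
For $\gamma\in H$, the symbols $\gamma(h)$ and $b\cdot\gamma$ refer to the first component of $\gamma$, and $z^\gamma$ is the corresponding character of $\T$. For $\Theta\subset E$, let $H_\Theta$ be the group of those $\gamma$ which vanish on $\Theta$.

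There is a unique section $\omega_\gamma$ of $f_*\omega_f$ with periods $2\pi i\gamma$ on $A$. We fix signs so that its residue at $p_h$ is $-\gamma(h)$. A $1$-chain $c$ on $C_y$ defines a point $[c]\in\T$, by $[c](\gamma)=\exp\int_c\omega_\gamma$. We use the Abel--Jacobi theorem in the following two forms.
\begin{enumerate}[\bf (J1)]
\item The rule $[c]\mapsto\ol(\partial c+d\,o)$ defines a covering map $J\colon B^*\times\T\to\Pb^*$. Over $y$ it is the quotient by the lattice $H_1(C_y,\Z)/A\subset\T$.
\item Using chains in the smooth locus of $C_\Theta$, the group of line bundles of multidegree zero on $C_\Theta$ is identified with the quotient of $\Hom(H_\Theta,\C^*)$ by the discrete subgroup freely generated by the $[\beta_i]$.
\end{enumerate}

Let $(T,0)\to(B,0)$ be a reduced germ with $T^*$ dense. Suppose given $\Delta\subset E$, and functions $x_h$ on $T$, for $h\in\Delta$, which vanish at $0$ and satisfy $x_hx_\hb=t_e$. They define a family of blow-ups $\ma X\to\ma C_T$, with equations
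\begin{equation}
\label{blow}
\zeta_hs_0=x_\hb s_1,\qquad \zeta_\hb s_1=x_hs_0
\end{equation}
over the neck of $e\in\Delta$. The section $\sigma_e=\{s_0=s_1\}$ meets the exceptional component. For an odd function $\gamma$, set $x^\gamma=\prod_{h\in\Delta}x_h^{\max\{\gamma(h),0\}}$.

Let $\ma L$ be a line bundle on $\ma X$ of degree $1$ on the exceptional components. Then $\ma L(-\sum\sigma_e)$ comes from $\ma C_T$. So $\ma L=\ol(D+\sum\sigma_e)$, where $D$ is an integer combination of sections of $\ma C_T$ through smooth points. We take the necks small enough to avoid $D$.

By a \emph{chain} we now mean an integer combination of arcs of three kinds, varying over $T^*$: arcs outside the necks, moving continuously over $T$ with holomorphic endpoints; arcs across a neck from $\zeta_h=1$ to $\zeta_\hb=1$; and arcs in a neck from $\zeta_h=1$ to $\sigma_e$. The last two are defined up to vanishing cycles, which do not affect $[c]$.

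\begin{lemma}
\label{AJ}
Let $c_{\ma L}$ be a chain with boundary $D+\sum\sigma_e-(\deg\ma L)\,o$. Let $m(h)$ be the algebraic number of times it enters the neck through $|\zeta_h|=1$. Then $m(h)+m(\hb)$ is $1$ on $\Delta$ and $0$ elsewhere, and
\[[c_{\ma L}](\gamma)=\epsilon(\gamma)\,x^\gamma\,t^{-m\cdot\gamma}\qquad(\gamma\in H)\]
for a holomorphic map $\epsilon\colon T\to\T$.
\end{lemma}
\begin{proof}
The first assertion counts the boundary of $c_{\ma L}$ inside a neck. Arcs outside the necks contribute units to $[c_{\ma L}](\gamma)$. On a neck, expansion in power series gives $\omega_\gamma=-\gamma(h)\,d\zeta_h/\zeta_h+dG$, where $G$ is holomorphic on the total space. Orient $e$ so that $j=\gamma(h)\geq0$. Up to a unit, the neck contributes $t_e^{-jm(h)}$ if $e\notin\Delta$. If $e\in\Delta$ it contributes
\[x_\hb^{-jm(h)}x_h^{jm(\hb)}=x_h^j\,t_e^{-jm(h)}.\]
These contributions are multiplicative in $\gamma$, hence so is the remaining unit.
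\end{proof}

\subsection{Toric charts on the compactified Picard scheme}
\label{charts}
Let $F$ and $\lambda$ be as in Theorem \ref{structure}, and let $T$ be the base of a miniversal deformation of $F$ over $B$. We need the following facts from \cite{CKV}, Theorem A and its proof.

The germ $T$ is smooth. Its coordinates are functions $x_h$, $h\in\Delta$, with $x_hx_\hb=t_e$, the coordinates of $B$ other than these $t_e$, and further functions $w_i$. The $w_i$ are coordinates on the subgerm $\Pic C_\Delta$, which is defined by the vanishing of all the others. The torus $\Aut F=(\C^*)^{\pi_0(C_\Delta)}$ multiplies $x_h$ by the ratio of its entries at $v(h)$ and $v(\hb)$, and fixes the other coordinates. The local ring of $\Pb$ at $\lambda$ is the ring of invariants. (This last statement is Luna's slice theorem for Simpson's Quot scheme, and so it holds over $B$ for any polarization.)

The universal sheaf is the push-forward of a line bundle $\ma L$ on the family \eqref{blow}; see \cite{jarvis}, \S3, or \cite{CCC}, Proposition 4.2.2. Choose $c_{\ma L}$, and hence $m$, as in Lemma \ref{AJ}. Let $Z_m$ be the analytic spectrum of the $\ol_B$-algebra generated by the monomials
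\[\phi_\gamma=t^{m\cdot\gamma}z^\gamma\qquad(\gamma\in H).\]
It is open in the product of an affine space and the normal toric variety of the cone $\{(a,\gamma):a\geq m\cdot\gamma\}$, and $Z_m^*=B^*\times\T$.

\begin{prop}
\label{chart}
There is an isomorphism of germs $(\Pb,\lambda)\simeq(Z_m,p)$ over $B$, whose inverse is $J$ over $B^*$, and under which $\phi_\gamma$ pulls back to $\epsilon(\gamma)x^\gamma$ on $T$. In particular $\phi_\gamma(p)\neq0$ if and only if $\gamma\in H_\Delta$.
\end{prop}
\begin{proof}
By Lemma \ref{AJ}, $[c_{\ma L}]$ extends to a map $T\to Z_m$ with $\phi_\gamma=\epsilon(\gamma)x^\gamma$. Over $B^*$ this map lifts $T^*\to\Pb^*$ through the covering $J$. So it is invariant under the Lie algebra of $\Aut F$, and descends to $\Phi\colon(\Pb,\lambda)\to(Z_m,p)$.

The invariant monomials in the $x_h$ are the products $t^ax^\gamma$ with $\gamma\in H$, because every cycle of the graph obtained by contracting $\Gamma\smallsetminus\Delta$ lifts to $\Gamma$. Moreover $x^\gamma$ differs from $\phi_\gamma$ by an invariant unit. For $\gamma\in H_\Delta$, the restriction of $\phi_\gamma$ to $\Pic C_\Delta$ is a constant times $\exp\int_{D(0)}^{D(w)}\omega_\gamma$. By (J2), as $\gamma$ runs through a basis of $H_\Delta$, the functions $\phi_\gamma-\phi_\gamma(p)$ can replace the $w_i$.

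Hence the maximal ideal of $p$ generates that of $\lambda$, and $\Phi$ is a closed immersion. Both germs have dimension $\dim B+g$ and $Z_m$ is normal, so $\Phi$ is an isomorphism. Finally $J\circ\Phi$ is the identity on the image of $T^*$, hence on all of $\Pb^*$ near $\lambda$, by analytic continuation.
\end{proof}

\subsection{The sheets}
\label{sheets}
Write $\ma N=\ol(D_N)$, with $D_N$ a combination of sections outside the necks. Let $K$ be the set of chains with boundary $D_N-rd\,o$, modulo boundaries and $A$. It is a torsor under $H_1(C_y,\Z)/A$. For $c\in K$, Lemma \ref{AJ} with $T=B$ gives
\[[c](\gamma)=\eta_c(\gamma)^r\,t^{-n_c\cdot\gamma},\]
where $n_c$ is odd and $\eta_c\colon B\to\T$ is holomorphic; we have extracted an $r$-th root of the unit. As $c$ varies, $n_c$ runs through all odd functions with $\sum_{v(h)=v}n_c(h)=-\deg_v(D_N-rd\,o)$. It determines $c$ up to a combination of the $\beta_i$.

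By (J1), the inverse image of $\Sb^*$ under $J$ is the disjoint union of its open and closed subsets
\[R_c=\{z^r=[c]\}\subset B^*\times\T\qquad(c\in K).\]
Consider the group
\[\Lambda_c=\{(a,\gb)\in\Z^E\times H/rH\ :\ a\equiv-n_c\cdot\gamma \pmod r\}.\]
To each of its elements we attach the \emph{monomial}
\begin{equation}
\label{mu}
\mu(a,\gb)=\eta_c(\gamma)^{-1}\,z^\gamma\,t^{(a+n_c\cdot\gamma)/r}.
\end{equation}
This function on $R_c$ does not depend on the lift $\gamma$, and its $r$-th power is $t^a$. Translation by $\eta_c^{-1}$ takes $R_c$ to the part over $B^*$ of the subgroup $\{z^{r\gamma}=t^{-n_c\cdot\gamma}\}$ of $(\C^*)^E\times\T$. The monomials are exactly the characters of this subgroup.

\begin{proof}[Proof of Theorem \ref{structure}]
Let $\ov R_c$ be the closure of $R_c$ in $Z_m$. The part over $B^*$ of a branch of $(\Sh,\lambda)$ is connected, so by Proposition \ref{chart} it lies in exactly one $R_c$. Hence $(\Sh,\lambda)$ is the union of the germs $(\ov R_c,p)$, and these have no branch in common.

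Set $b=rm-n_c$. As $c$ varies, $b$ runs through all functions which satisfy (T1) and for which the two sides in (T3) have matching multidegrees. On $R_c$ we have $t_e=\mu(re,0)$ and $\phi_\gamma=\eta_c(\gamma)\,\mu(b\cdot\gamma,\gb)$. Translation by $\eta_c$ is an automorphism of $Z_m$. Therefore $\ov R_c$ is the part over $B$ of
\[\Spec\C[M]\times\C^{\dim B-\#E},\qquad M=M_b\times(\Z/r)^{g^\nu}\subset\Lambda_c.\]
The second factor of $M$ only produces disjoint copies of $\Spec\C[M_b]$.

It remains to decide when $p\in\ov R_c$. Let $\rho$ be the character of $H_\Delta$ whose value at $\gamma$ is the value of $\phi_\gamma/\eta_c(\gamma)$ at $p$. Let $H^b\subset H_\Delta$ be the group of those $\gamma$ which vanish outside $\Gamma_b$.

\medskip\noindent{\bf Step 1.} {\it If $p\in\ov R_c$, then (T2) holds and $\rho^r=1$ on $H^b$.}

On $R_c$ we have $(\phi_\gamma/\eta_c(\gamma))^r\,t^{-b\cdot\gamma}=1$. If $b\cdot\gamma\leq 0$, the left side is holomorphic on $Z_m$ and can be evaluated at $p$. This forces $b\cdot\gamma=0$, $\gamma\in H_\Delta$ and $\rho(\gamma)^r=1$. Apply this to the elements of $H^b$, and to the simple closed paths along which $b\leq0$.

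\medskip\noindent{\bf Step 2.} {\it If (T2) holds and $\rho^r=1$ on $H^b$, then $p$ is a point of the closed orbit of $\Spec\C[M]$.}

After $\Gamma_b$ is contracted, the remaining half-edges with $b\leq0$ form no oriented closed path. So there is a function $\psi\colon V\to\mathbb R$ such that $d\psi(h):=\psi(v(\hb))-\psi(v(h))$ is zero on $\Gamma_b$, and is negative on all other half-edges with $b(h)\leq0$. We can choose real numbers $\tau_e>0$ such that, for both halves $h$ of $e$,
\[\tau_eb(h)=d\psi(h)\ \text{ if }e\notin\Delta,\qquad \tau_eb(h)>d\psi(h)\ \text{ if }e\in\Delta.\]
This is clear for $e\notin\Delta$. If $b(h)$ and $b(\hb)$ are both positive, take $\tau_e$ large. If $e\in\Delta$ and $b(h)\leq0$, then $d\psi(\hb)>0$, and we choose $\tau_e$ so that $-b(h)<d\psi(\hb)/\tau_e<r-b(h)$.

A cycle pairs to zero with $d\psi$. Hence $\sum_e\tau_e(b\cdot\gamma)_e\geq0$ for all $\gamma\in H$, with equality exactly when $\gamma\in H_\Delta$. So the linear form $\tau$ is nonnegative on $M$, and vanishes exactly on the group
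\[M^\times=\{(b\cdot\gamma,\gb):\gamma\in H_\Delta\}\simeq H_\Delta/rH^b.\]
By assumption $\rho$ is a character of $M^\times$. Its extension by zero to $M$ is a point of the closed orbit. At this point all the $t_e$ and $\phi_\gamma$ take the same values as at $p$.

\medskip\noindent{\bf Step 3.} {\it Among the chains $c$ giving the same $b$, exactly one has $\rho^r=1$ on $H^b$ if (T3) holds, and none otherwise.}

For $\gamma\in H^b$, the number $\rho(\gamma)^r$ is the value of $[rc_{\ma L}-c](\gamma)$ at $0\in T$. The chain $rc_{\ma L}-c$ enters the neck $b(h)$ times through $|\zeta_h|=1$. So, modulo $A$, it can be moved off the necks of $\Gamma_b$. On the other necks $\omega_\gamma=dG$. Passing to the limit, we get $\rho(\gamma)^r=[c_0](\gamma)$, where $c_0$ is a chain in the smooth locus of $C_b$ with
\[\partial c_0=rD-D_N+\sum_h b(h)p_h.\]
Condition (T3) says that this divisor gives the trivial line bundle on $C_b$. Adding $\beta_i$ to $c$ subtracts it from $c_0$, so the assertion follows from (J2).

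\medskip
Thus $c\mapsto b$ is a bijection from the chains with $p\in\ov R_c$ to the twists of $F$, and the germs $Y_b=(\ov R_c,p)$ have the required properties.
\end{proof}

\section{Geometry of the comparison map}
\subsection{Monomials on the space of limit roots}
\label{monomials}
Let $\xi$ be a limit root on $C$ with weights $u$, supported on $\Delta$. Let $\Sigma$ be the graph obtained from $\Gamma$ by contracting the edges not in $\Delta$. By \cite{CCC}, 3.2--3.4, the universal deformation of $\xi$ is a line bundle $\ma L$ on the family \eqref{blow}, over the reduced germ $U\to B$ with equations
\[x_hx_\hb=t_e,\qquad x_h^{u(\hb)}=x_\hb^{u(h)}\qquad(h\in\Delta).\]
These imply $x_h^r=t_e^{u(h)}$. The germ $(\Sb,\xi)$ is the quotient of $U$ by the group $\Aut\xi$ of locally constant $r$-th roots of unity on $C_\Delta$, which multiplies $x_h$ by the ratio of the values at $v(h)$ and $v(\hb)$. This germ has degree $r^{b_1(\Sigma)}$ over $B$.

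The period lattice is torsion free, so $J$ embeds each $R_c$ in $\Sb^*$ as an open and closed subset. Two such subsets coincide if the chains differ by $r$ times a cycle, and are disjoint otherwise. When they coincide, so do their monomials \eqref{mu} up to constants, since the ratios are functions on $B^*$ with $r$-th power $1$.

\begin{prop}
\label{limit}
Let $c\in K$, and let $u(h)\in\{0,\dots,r-1\}$ be the residue of $-n_c(h)$. For $\gb\in H/rH$, let $q(\gb)\in\mathbb N^E$ be the componentwise minimum of $u\cdot j$ over all odd integer functions $j$ congruent to $\gb$. The closure of $R_c$ in $\Sb$ is open and closed, and its points over $0$ have weights $u$. It is the analytic spectrum $Q$ of the $\ol_B$-algebra with basis
\[\mu(q(\gb),\gb)\qquad(\gb\in H/rH).\]
\end{prop}
\begin{proof}
These monomials span an algebra, by subadditivity. Start from a limit root $\xi$ with weights $u$, and apply Lemma \ref{AJ} to $U$. We get
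\[[c_{\ma L}](\gamma)^r=\epsilon(\gamma)^r\,t^{-(rm-u)\cdot\gamma}.\]
Each connected component of $U^*$ is mapped by $[c_{\ma L}]$ into some $R_c$. The difference $n_c-(rm-u)$ is a cycle $\delta$ of $\Gamma$, and $t^{\delta\cdot\gamma}$ is a unit on the closure of that component for all $\gamma$. This closure is finite and surjective over $B$, so $\delta=0$. Thus $n_c=rm-u$ and $\eta_c(0)^r=\epsilon(0)^r$. By (J2) these data determine $c$. Hence all of $U^*$ maps into a single $R_c$, which proves the first two assertions.

The map $\epsilon/\eta_c$ on $U$ has $r$-th power $1$, so it is constant. Therefore $\mu(u\cdot\gamma,\gb)$ pulls back to a constant times $x^\gamma$. Using $x_h^r=t_e^{u(h)}$ and $x_hx_\hb=t_e$, we see that $\mu(u\cdot j,\gb)$ pulls back to a constant times $x^j$, for every odd $j$ congruent to $\gb$. These $x^j$ generate the ring of invariants of $\Aut\xi$ as an $\ol_B$-module, because every cycle of $\Sigma$ modulo $r$ lifts to $\Gamma$.

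So we have a finite surjective map from the closure of $R_c$ to the reduced space $Q$, which is a closed immersion on each germ over $0$. The source has degree $r^g$ over $B$, so it has $r^{g-b_1(\Sigma)}$ points over $0$. The points of $Q$ over $0$ are the characters of $\{\gb:q(\gb)=0\}=H_\Delta/rH_\Delta$, and their number is the same. The map is therefore an isomorphism.
\end{proof}

\subsection{Regularity of the inverse map}
\begin{defi}
A bond $\partial W$ is \emph{heavy} for a twist $b$ if $b>0$ on $\partial W$ and
\[\sum_{h\in\partial W}\bigl(\min\{b(h),r\}-1\bigr)\geq r.\]
\end{defi}

\begin{thm}
\label{inverse}
Let $\lambda\in\Sh$ and let $b$ be a twist of the corresponding sheaf.
\begin{enumerate}[(i)]
\item The limit values of $\chi^{-1}$ at $\lambda$ along $Y_b$ are limit roots whose weights are congruent to $b$ modulo $r$.
\item The restriction of $\chi^{-1}$ to $Y_b$ extends holomorphically to $\lambda$ if and only if $b$ has no heavy bond.
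\end{enumerate}
In particular, $\chi^{-1}$ is not regular at a point with two incongruent twists. At a point with a single twist, it is regular if and only if there is no heavy bond.
\end{thm}
\begin{proof}
Let $Y_b=(\ov R_c,p)$. Since $b\equiv-n_c$, part {\it(i)} follows from Proposition \ref{limit}. By the same proposition, $\chi^{-1}$ extends on $Y_b$ if and only if all the $\mu(q(\gb),\gb)$ are holomorphic at $p$.

A monomial is a rational function on $\Spec\C[M]$, so it is holomorphic at $p$ if and only if it is regular there. The set where it is not regular is closed and invariant. If this set is nonempty it contains the closed orbit, hence $p$. So a monomial is holomorphic at $p$ if and only if its index lies in $M$. The condition for extension is thus:
\begin{equation}
\label{lift}
\text{every $\gb\in H_1(\Gamma,\Z/r)$ has a lift $\gamma\in H_1(\Gamma,\Z)$ with $b\cdot\gamma\leq q(\gb)$.}
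\end{equation}

We turn this into a flow problem. Set
\[\kappa(h)=+\infty\ \text{ if }b(h)\leq0,\qquad\kappa(h)=\max\{r-b(h),0\}\ \text{ if }b(h)>0.\]
We claim that $b\cdot\gamma\leq q(\gb)$ if and only if $\gamma(h)\leq\kappa(h)$ for all $h$. As $q$ and $\kappa$ are nonnegative, we need only consider half-edges with $\gamma(h)>0$ and $b(h)>0$. For these,
\[b(h)\gamma(h)\geq u(h)\gamma(h)\geq q(\gb)_e.\]
The first inequality is an equality exactly when $b(h)<r$. In that case the minimum defining $q(\gb)_e$ is attained exactly by the $j$ with $-u(h)\leq j(h)\leq u(\hb)$. So the second is an equality exactly when $\gamma(h)\leq u(\hb)=\kappa(h)$. This proves the claim.

Fix $\gb$, and let $\kappa'(h)$ be the largest integer congruent to $\gb(h)$ and at most $\kappa(h)$, or $+\infty$ if $\kappa(h)$ is infinite. If $\kappa(h)$ and $\kappa(\hb)$ are both finite, their sum is $r$. Then $\kappa'(h)+\kappa'(\hb)$ is a multiple of $r$ greater than $-r$, so it is nonnegative.

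Hoffman's circulation theorem \cite{hoffman} says the following. Let $a$ be a function on half-edges with values in $\Z\cup\{+\infty\}$ and $a(h)+a(\hb)\geq0$. Then there is $\delta\in H_1(\Gamma,\Z)$ with $\delta\leq a$ if and only if $a(W)\geq0$ for all $W$. Apply it to $a=(\kappa'-\gamma_1)/r$, where $\gamma_1\in H_1(\Gamma,\Z)$ is any lift of $\gb$. We find that $\gb$ has a lift as in \eqref{lift} if and only if $\kappa'(W)\geq0$ for every bond $\partial W$.

This can fail only on a bond where $b>0$. Fix such a bond. Both its sides are connected, so the values of $\gb$ on it are arbitrary residues with sum zero. Hence, as $\gb$ varies, $\kappa'(W)$ runs through the multiples of $r$ between $\kappa(W)-(r-1)k_W$ and $\kappa(W)\geq0$. One of these is negative if and only if $\sum_{h\in\partial W}(r-1-\kappa(h))\geq r$. This says that the bond is heavy.
\end{proof}

\begin{remark}
The theorem does not decide regularity at a point which has several twists, all congruent and without heavy bonds. There one must also glue the maps on the different sheets. We shall not need this case.
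\end{remark}

\subsection{Regularity of the direct map}
The next result extends to all $r$ the description, in \cite{KP}, of the indeterminacy of Abel--Jacobi sections.

\begin{thm}
\label{direct}
Let $\xi\in\Sb$ be a limit root with weights $u$. Then $\chi$ is regular at $\xi$ if and only if
\begin{equation}
\label{bal}
u(W)\leq\frac{rk_W}{2}+\theta_W\quad\text{for every bond $\partial W$ with }k_W\geq2.
\end{equation}
If this fails, the closure of the graph of $\chi$ has a fiber of positive dimension over $\xi$.
\end{thm}
\begin{proof}
Assume \eqref{bal}, and let $\ma L$ on $\ma X\to U$ be the universal deformation of $\xi$. For each separating node of the central fiber of $\ma X$ there is a line bundle on $\ma X$, trivial over $U^*$, which has degrees $1$ and $-1$ on the two components through that node and degree $0$ on the others. Indeed $\ma X$ is pulled back from the family \eqref{blow} with independent $x_h$. The total space of that family is smooth, and each side of the node sweeps out a divisor in it.

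Tensoring $\ma L$ with powers of these line bundles, we can arrange two things at every separating edge. The degree is zero on its exceptional component, if there is one, so that this component can be contracted. The degree on either side is within $1/2$ of that of $\ma P$. This does not change the degrees on the sides of a bond with $k_W\geq2$. So the push-forward to $\ma C_U$ is a family of semistable sheaves. It gives a map $U\to\Sh$ which is invariant under $\Aut\xi$, because it is so on $U^*$. Hence $\chi$ is regular at $\xi$.

Now assume that \eqref{bal} fails for $W$. Smoothing the nodes outside $\partial W$ gives limit roots arbitrarily close to $\xi$, with the same weights on $\partial W$. By semicontinuity of fiber dimension, we may assume that $C$ has two smooth components meeting in $k=k_W\geq2$ nodes.

Let $b$ be the odd function equal to $u-r$ on $\partial W$. It is negative there, and $b(W)>\theta_W-rk/2$. Since $rk>r$, after lowering one value on $\partial W$ by a multiple of $r$ we may assume $|b(W)-\theta_W|<rk/2$. Then $(\emptyset,b)$ is a type, and $b\equiv u$. By Corollary \ref{fiber} it gives a subset of dimension $k-1$ in the fiber of $\Sh$ over $C$. By Theorem \ref{inverse}{\it(i)}, the closure of the graph has a fiber of positive dimension over some limit root with weights $u$.

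The $r$-torsion line bundles on $C$ extend over a neighbourhood in $B$, and act by tensor product on $\Sb$ and $\Sh$, compatibly with $\chi$. They surject onto the $r$-torsion line bundles on any partial normalization. So they permute transitively the limit roots with weights $u$, and the fiber over $\xi$ has positive dimension as well.
\end{proof}

\section{Higher spin curves}
Let $g\geq3$, $r\geq3$ and $l(2g-2)=rd$. Let $\sgbar$ be the coarse moduli space of limit $r$-th roots of $\omega^{\otimes l}$ over $\ov M_g$. Let $\sghat$ be the closure of the smooth ones in Caporaso's compactified Picard scheme \cite{caporaso}. These spaces, and the map $\chi\colon\sgbar\dasharrow\sghat$, depend only on $l$ modulo $r$, so we take $0\leq l<r$.

By \cite{pandha}, Caporaso's scheme corresponds to the polarization $\ma P=\frac lr\,\omega$, for which all $\theta_W$ vanish. Let $B$ be the base of the universal deformation of a stable curve $C$. Near $[C]$, the spaces $\sgbar$ and $\sghat$ are the quotients of $\Sb$ and $\Sh$ by $\Aut C$. Regularity of either map descends to these quotients. Theorem \ref{direct} remains true for them, since a fiber of positive dimension survives a finite quotient. Finally, Theorem \ref{inverse}{\it(i)} gives:
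\begin{enumerate}[$(\ast)$]
\item[$(\ast)$] {\it If a polystable sheaf on $C$ has two twists whose classes modulo $r$ lie in different orbits of $\Aut C$, then $\chi^{-1}$ is not regular at the corresponding point of $\sghat$.}
\end{enumerate}

\subsection{Boundary divisors}
\begin{lemma}
\label{divisors}
A general point of a divisor in the boundary of $\sghat$ is of one of the following kinds.
\begin{enumerate}[(a)]
\item It lies over a curve with one node.
\item It is a line bundle on a curve with two smooth components $C_1,C_2$, of genera $g_1,g_2$, meeting in $k\geq2$ nodes. It has a twist which is positive on the half-edges of $C_1$, where its sum $s$ satisfies
\begin{equation}
\label{vine}
k\leq s<rk/2,\qquad s\equiv l(2g_1-2+k)\pmod r.
\end{equation}
\end{enumerate}
In both cases the divisor dominates the corresponding stratum of $\ov M_g$. All data as in (b) occur.
\end{lemma}
\begin{proof}
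Let $\nu$ be the number of connected components of $\Gamma\smallsetminus\Delta$. By Corollary \ref{fiber}, the points with dual graph $\Gamma$ and type $(\Delta,b)$ form a set of codimension
\begin{equation}
\label{codim}
\#E-b_1(\Gamma\smallsetminus\Delta)+b_1(\Gamma_b)=(\#V-1)+(\#\Delta+1-\nu)+b_1(\Gamma_b).
\end{equation}
Its fibers over the stratum have constant dimension. The three terms on the right are nonnegative, and by (T2) every loop lies in $\Delta$ or in $\Gamma_b$.

Suppose the sum is $1$. If $\#V=1$, there is a single loop. If $\#V=2$, there are no loops. If there are moreover at least two edges, then $\Delta=\emptyset$ and $b\neq0$, and (T2) forces $b$ to be positive on all the half-edges of one vertex. Conditions \eqref{vine} then say that $(\emptyset,b)$ is a type.
\end{proof}

\begin{lemma}
\label{unique}
A very general point of a boundary divisor has a single twist, except possibly in case (b) with $g_1=g_2=0$. In that case $k=g+1$, and the twists are given by all the $k$-tuples of positive integers with sum $s$.
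\end{lemma}
\begin{proof}
The difference of two twists is a cycle $\delta$ such that $\sum\delta(h)p_h$ is principal on each component of $C^\nu$. A nonzero combination of very general points on a curve of positive genus is not principal. Outside the stated exception, every edge meets a component of positive genus, so $\delta=0$.

If $g_1=g_2=0$, any twist has sum $s>0$ on the half-edges of $C_1$, so it is positive there by (T2). Condition (T3) is then only a condition on degrees.
\end{proof}

\subsection{Comparison results}
\begin{thm}
\label{comp}
Let $g\geq3$ and $r\geq3$, and consider $\chi\colon\sgbar\dasharrow\sghat$.
\begin{enumerate}[(i)]
\item $\Ind(\chi)$ consists of the limit roots such that $u(W)>rk_W/2$ for some bond with $k_W\geq2$. Its codimension is $2$ if $r\nmid 2l$, it is $4$ if $(r,l)=(4,2)$, and it is $3$ otherwise.
\item $\Ind(\chi^{-1})$ has codimension $2$ if $(g,r,l)$ is one of
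\[(3,3,0),\quad(3,4,0),\quad(3,4,2),\quad(3,5,0),\quad(5,3,0),\]
and codimension $1$ in all other cases.
\end{enumerate}
\end{thm}
\begin{proof}
{\it(i)} The first assertion is Theorem \ref{direct}. It implies that the codimension is the least $k\geq2$ for which some curve with two smooth components and $k$ nodes has such a limit root. Let $W$ be the vertex of $C_2$ and $s=rk-u(W)$. The number $u(W)$ can be any integer between $0$ and $k(r-1)$ in the prescribed residue class. So we want the least $k$ for which \eqref{vine} has a solution on a stable curve.

For $k=2$ we need $2\leq s<r$ and $s\equiv2lg_1$. This is impossible if $r\mid2l$. If $r\nmid2l$, the choices $g_1=1$ and $g_1=g-2$ give opposite nonzero residues, and one of them is not $1$.

Now let $r\mid 2l$. For $k=3$ we need $3\leq s<3r/2$ and $s\equiv l$. If $l=0$ take $s=r$. If $l=r/2$ the only candidate is $s=r/2$, which works unless $r=4$. For $(r,l)=(4,2)$ take $k=s=4$.

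\medskip
{\it(ii)} Call the five listed triples exceptional.

\medskip\noindent{\bf Step 1.} {\it If $(g,r,l)$ is not exceptional, $\Ind(\chi^{-1})$ contains a divisor.}

Take $g_1=g_2=0$ and $k=g+1$. We look for $s\equiv l(g-1)$ with $g+2\leq s<r(g+1)/2$.

If $r\mid l(g-1)$, set $s=r\lfloor g/2\rfloor$. Then $s\geq g+2$ unless $(g,r)$ is $(3,3)$, $(3,4)$ or $(5,3)$, and these give exceptional triples. Otherwise $r\geq 4$ is even and $l(g-1)\equiv r/2$. Set $s=rj/2$, where $j$ is the largest odd integer not exceeding $g$. Then $s\geq2j\geq g+2$.

By Lemmas \ref{divisors} and \ref{unique}, there is a divisor whose general point has both twists
\[(s-k+1,1,1,\dots,1)\quad\text{and}\quad(s-k,2,1,\dots,1).\]
They are incongruent. If $g\geq4$, the general curve of the stratum has no automorphisms, and $(\ast)$ applies.

If $g=3$, the automorphisms of the general curve preserve the components. So $(\ast)$ applies unless the two tuples are congruent up to order, which means $s\equiv5$. For our first choice $s=r$, this happens only for the exceptional triple $(3,5,0)$. For the second, $2l\equiv r/2$ gives $4\mid r$, so $r$ and $s=3r/2$ are even and $s\not\equiv5$.

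\medskip\noindent{\bf Step 2.} {\it If $(g,r,l)$ is exceptional, $\Ind(\chi^{-1})$ contains no divisor.}

It is enough to prove regularity at a very general point of each boundary divisor. In case {\it(a)} of Lemma \ref{divisors} there is a single twist, and a heavy bond needs two edges. So Theorem \ref{inverse} applies.

In case {\it(b)} with $g_1+g_2>0$ there is again a single twist, and $k\leq g$. A heavy bond would give $k+r\leq s<rk/2$, so $(k-2)(r-2)>4$. But $(g-2)(r-2)\leq3$ for the exceptional triples.

Let $g_1=g_2=0$, so that $r\mid s$. For $(3,3,0)$, conditions \eqref{vine} have no solution. For $(3,4,0)$, $(3,4,2)$ and $(5,3,0)$ the only solution is $s=k$. Then the only twist is $(1,\dots,1)$, and it has no heavy bond.

There remains $(3,5,0)$, with $k=4$ and $s=5$. Here there are four twists $b^{(i)}$, with the value $2$ on the $i$-th node and $1$ on the others. We work over the universal deformation of $C$. By Proposition \ref{chart}, $\Pb$ is smooth at $\lambda$, with coordinates $t_1,\dots,t_4$ and further coordinates $w$. By \ref{sheets}, the sheet $Y_i$ of $b^{(i)}$ has equations
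\[t_j=(\text{unit})\cdot t_i^2\qquad(j\neq i).\]
So it is smooth, contains $Y_0=\{t_1=\dots=t_4=0\}$, and has a parametrization $t=G_i(t_i,w)$, where $G_i$ is $t_i$ times the $i$-th basis vector, plus $O(t_i^2)$.

The map $(t,w)\mapsto(\sum_iG_i(t_i,w),w)$ is a local isomorphism. It identifies $(\Sh,\lambda)$ with the product of $Y_0$ and the four coordinate axes in $\C^4$. On this space, holomorphic functions on the $Y_i$ which agree on $Y_0$ glue to a holomorphic function.

No $b^{(i)}$ has a heavy bond, so $\chi^{-1}$ extends to each $Y_i$. At a point of $Y_0$ over a curve $C'$, its value is the limit root on $C'$ with weights congruent to $b^{(i)}$. There is only one such root, because both components are rational. Any double transposition of four points of $\mathbb P^1$ is induced by an automorphism. Hence the automorphisms of $C'$ preserving the components permute its nodes transitively, and the four limit roots give the same point of $\ov S^{\,5,\,0}_3$. So the four maps $Y_i\to\ov S^{\,5,\,0}_3$ agree on $Y_0$ and glue. The resulting map descends to $\widehat S^{\,5,\,0}_3$.

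\medskip\noindent{\bf Step 3.} {\it If $(g,r,l)$ is exceptional, $\Ind(\chi^{-1})$ contains a subset of codimension $2$.}

Let $r\geq4$. Take a rational curve with one node, attached at one point to a smooth curve of genus $g-1$. On the separating edge choose $b$ in the prescribed residue class, either odd with $|b|<r/2$, or with $b(h)=b(\hb)=r/2$. On the loop take the values $(1,r-1)$ or $(2,r-2)$. We obtain two types. They are twists of the same sheaves, since (T3) is a condition on degrees on the rational component. The two unordered pairs are different, so $(\ast)$ applies over this stratum of codimension $2$.

Let $r=3$, so that $l=0$ and $g$ is $3$ or $5$. Take a rational curve with one node, meeting a smooth rational curve in $g$ points, and let $\Delta$ consist of the loop. On the bond take $b=(1,1,1)$ if $g=3$, and $b=(2,1,1,1,1)$ if $g=5$. On the loop take $(1,2)$ or $(2,1)$. Again these two types are twists of the same sheaves, which form a set of codimension $2$ by \eqref{codim}. The general curve of the stratum has no automorphisms, since the normalization of its first component carries at least five general points. So $(\ast)$ applies.
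\end{proof}

The following answers, for all polarizations, the question about other compactifications raised in section 5.4 of \cite{CCC}. Regularity refers here to the \'etale charts of the stack $\ov{\ma M}_{g,n}$.

\begin{cor}
\label{other}
Let $g\geq3$, $r\geq3$ and $n\geq0$. On the universal curve over $\ov{\ma M}_{g,n}$, with marked sections $\Sigma_i$, let $\ma N=\omega^{\otimes l}(\sum m_i\Sigma_i)$ be any such line bundle of degree divisible by $r$. For every polarization, neither $\chi$ nor $\chi^{-1}$ is a morphism.
\end{cor}
\begin{proof}
On an irreducible rational curve with $g$ nodes, the sheaf of degree $d$ which is not locally free at any node is stable. It has twists taking either pair of values $(1,r-1)$, $(r-1,1)$ on a given loop. So $\chi^{-1}$ is not regular, by Theorem \ref{inverse}.

Suppose $\chi$ is regular. Take a curve with two smooth components and $k\in\{3,4\}$ nodes, with $C_1$ rational and unmarked. Let $a_i$ be the largest sum of the weights on $C_i$ of a limit root. Then $a_i\geq(k-1)(r-1)$ and $a_1\equiv l(k-2)$. Adding the inequalities \eqref{bal} for the two components gives $a_1+a_2\leq rk$. For $k=4$ this forces $r=3$ and $a_1=6$, so $3\mid l$. For $k=3$ we then have $a_1=a_2=6$, a contradiction.
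\end{proof}

We end by working out the smallest value of $r$ on curves with two components.

\begin{example}
Let $r=3$ and $l=0$, and let $C$ be a very general union of two smooth curves of positive genus meeting in $k$ points.

For $k=3$ the types are the following. There is $b=0$, which gives $9\cdot3^{2g^\nu}$ points. There are six types with $\#\Delta=2$ and values $0,1,2$ on each component, which give $3^{2g^\nu}$ points each. Finally $b$ may be $(1,1,1)$ on one of the components, with $\#\Delta\leq2$; these types give tori of dimension $2-\#\Delta$. They are the torus orbits of the $2\cdot 3^{2g^\nu}$ projective planes found in \cite{CCC}, Example 5.4.4.

For $k=7$ the twist $(2,2,1,1,1,1,1)$ defines a boundary divisor. Transversally to it, up to units, the sheet is the curve $t_1^2=t_2^2=t_3=\dots=t_7$, which has a node. So $\Sh$ is not normal along this divisor. Yet $\chi^{-1}$ is regular at its general point, because the bond is not heavy.

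For $k=9$ the twist $(2,2,2,1,1,1,1,1,1)$ also defines a boundary divisor. Its bond is heavy, so this divisor lies in $\Ind(\chi^{-1})$, although only one sheet passes through its very general point.
\end{example}

{\small
\begin{thebibliography}{99}
\bibitem{AP} A.\ Abreu, M.\ Pacini, \emph{The resolution of the universal Abel map via tropical geometry and applications}, Adv.\ Math.\ 378 (2021); arXiv:1903.08569.
\bibitem{APT} A.\ Abreu, M.\ Pacini, D.\ Taboada, \emph{The moduli space of quasistable spin curves}, arXiv:2012.15141.
\bibitem{alexeev} V.\ Alexeev, \emph{Compactified Jacobians and Torelli map}, Publ.\ RIMS 40 (2004).
\bibitem{caporaso} L.\ Caporaso, \emph{A compactification of the universal Picard variety over the moduli space of stable curves}, J.\ Amer.\ Math.\ Soc.\ 7 (1994).
\bibitem{CCC} L.\ Caporaso, C.\ Casagrande, M.\ Cornalba, \emph{Moduli of roots of line bundles on curves}, Trans.\ Amer.\ Math.\ Soc.\ 359 (2007); arXiv:math/0404078.
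\bibitem{CKV} S.\ Casalaina-Martin, J.\ L.\ Kass, F.\ Viviani, \emph{The local structure of compactified Jacobians}, Proc.\ London Math.\ Soc.\ 110 (2015); arXiv:1107.4166.
\bibitem{chiodo} A.\ Chiodo, \emph{Stable twisted curves and their $r$-spin structures}, Ann.\ Inst.\ Fourier 58 (2008).
\bibitem{CH} A.\ Chiodo, D.\ Holmes, \emph{The Hodge-Double-Ramification conjecture and Mumford's formula on the universal Picard stack}, arXiv:2407.09086.
\bibitem{FP} G.\ Farkas, R.\ Pandharipande, \emph{The moduli space of twisted canonical divisors}, J.\ Inst.\ Math.\ Jussieu 17 (2018).
\bibitem{fontanari} C.\ Fontanari, \emph{On the geometry of moduli of curves and line bundles}, Rend.\ Lincei Mat.\ Appl.\ 16 (2005).
\bibitem{hoffman} A.\ J.\ Hoffman, \emph{Some recent applications of the theory of linear inequalities to extremal combinatorial analysis}, Proc.\ Sympos.\ Appl.\ Math.\ 10 (1960).
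\bibitem{holmes} D.\ Holmes, \emph{Extending the double ramification cycle by resolving the Abel--Jacobi map}, J.\ Inst.\ Math.\ Jussieu 20 (2021).
\bibitem{HO} D.\ Holmes, G.\ Orecchia, \emph{Logarithmic moduli of roots of line bundles on curves}, Expo.\ Math.\ 41 (2023); arXiv:2201.06869.
\bibitem{HS} D.\ Holmes, J.\ Schmitt, \emph{Infinitesimal structure of the pluricanonical double ramification locus}, Compositio Math.\ 157 (2021); arXiv:1909.11981.
\bibitem{jarvis} T.\ J.\ Jarvis, \emph{Torsion-free sheaves and moduli of generalized spin curves}, Compositio Math.\ 110 (1998).
\bibitem{KP} J.\ L.\ Kass, N.\ Pagani, \emph{The stability space of compactified universal Jacobians}, Trans.\ Amer.\ Math.\ Soc.\ 372 (2019); arXiv:1707.02284.
\bibitem{pandha} R.\ Pandharipande, \emph{A compactification over $\ov M_g$ of the universal moduli space of slope-semistable vector bundles}, J.\ Amer.\ Math.\ Soc.\ 9 (1996).
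\bibitem{simpson} C.\ Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ.\ Math.\ IH\'ES 79 (1994).
\end{thebibliography}}
\end{document}
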